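\documentclass{article}
\usepackage{amsthm,amsmath,amssymb,fullpage,tikz,hyperref}

\newenvironment{clmproof}{\par\noindent\underline{Proof.}\space}{\leavevmode\unskip\penalty9999\hbox{}\nobreak\hfill\quad\hbox{$\diamondsuit$}\smallskip}
\renewcommand\ge\geqslant
\renewcommand\le\leqslant

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{clm}{Claim}
\newtheorem{rem}{Remark}
\newtheorem*{main}{Clique Structure Theorem}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\title{The Clique Version of Wegner's Conjecture\\ for Every Maximum Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wegner conjectured that a planar graph $G$ with maximum degree $\Delta\ge 4$
satisfies $\chi(G^2)\le\max\{\Delta+5,\lfloor\frac32\Delta\rfloor+1\}$. Cranston
proved this bound for $\omega(G^2)$ when $\Delta\ge 36$. We prove it for
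$\omega(G^2)$ and all $\Delta$; it is sharp for each $\Delta\ge4$. The bound follows
from a structure theorem that does not mention degrees. If $S$ is a clique in $G^2$,
then either one closed neighborhood contains all but at most four vertices of $S$,
or there are vertices $x,y,z$ such that $|N[s]\cap\{x,y,z\}|\ge2$ for all $s\in S$.
This describes every maximal clique of size at least $\Delta+6$. The previous
threshold was $\Delta+20$, and the new one is optimal.
\end{abstract}

\section{Introduction}

Two vertices of a graph $G$ are adjacent in its square, $G^2$, when their distance
in $G$ is 1 or 2. In 1977, Wegner~\cite{Wegner} conjectured that if $G$ is planar
with maximum degree $\Delta$, then
\[
\chi(G^2)\le
\begin{cases}
7 & \text{if }\Delta=3,\\
\Delta+5 & \text{if }4\le\Delta\le7,\\
\lfloor\frac32\Delta\rfloor+1 & \text{if }\Delta\ge8.
\end{cases}
\]
For each $\Delta$ he gave a planar graph of diameter 2 with exactly this many
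vertices. So none of these bounds can be lowered, even with $\omega(G^2)$ in place
of $\chi(G^2)$.

The case $\Delta=3$ was settled by Thomassen~\cite{Thomassen} and by Hartke,
Jahanbekam, and Thomas~\cite{HJT}. Havet, van den Heuvel, McDiarmid, and
Reed~\cite{HvdHMR} proved the conjecture asymptotically, and Lu and Wang~\cite{LW}
recently proved it for all sufficiently large $\Delta$. The survey~\cite{survey}
gives much more of the history.

For small and moderate $\Delta$, even the weaker statement about $\omega(G^2)$ has
been open. It is known when the clique is all of $V(G)$, that is, when $G$ has
diameter 2. This is due to Hell and Seyffarth~\cite{HS} for $\Delta\ge8$, and to
Tishchenko~\cite{Tish} and Yang, Lin, and Dai~\cite{YLD} for $\Delta\le7$. A general
clique is harder to handle, since its vertices may be joined through vertices
outside it. Amini, Esperet, and van den Heuvel~\cite{AEvdH} showed that
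$\omega(G^2)\le\frac32\Delta+O(1)$. Cranston~\cite{Cranston} obtained the exact
bound for $\Delta\ge36$, by describing all maximal cliques of size at least
$\Delta+20$ when $\Delta\ge19$. Our main result applies to cliques of every size, in
planar graphs of every maximum degree.

\begin{main}
Let $G$ be a plane graph and let $S$ be a clique in $G^2$. If
$|S\setminus N[v]|\ge5$ for every $v\in V(G)$, then there are distinct
$x,y,z\in V(G)$ such that $|N[s]\cap\{x,y,z\}|\ge2$ for every $s\in S$.
\end{main}

This theorem strengthens both results of~\cite{Cranston}.

\begin{cor}
\label{cor}
Let $G$ be a plane graph with maximum degree $\Delta$.
\begin{enumerate}
\item[(a)] If $S$ is a maximal clique in $G^2$ and $|S|\ge\Delta+6$, then
$S=\{v:|N[v]\cap\{x,y,z\}|\ge2\}$ for some distinct $x,y,z\in V(G)$.
\item[(b)] $\omega(G^2)\le\max\{\Delta+5,\lfloor\frac32\Delta\rfloor+1\}$. In
particular, $\omega(G^2)\le\lfloor\frac32\Delta\rfloor+1$ whenever $\Delta\ge8$.
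\end{enumerate}
\end{cor}

\begin{proof}
Let $S$ be as in (a). Closed neighborhoods have size at most $\Delta+1$, so the
theorem applies and gives a set $T=\{x,y,z\}$. Any two vertices of
$\{v:|N[v]\cap T|\ge2\}$ have intersecting closed neighborhoods. So this set is a
clique in $G^2$ containing $S$, and it equals $S$ by maximality.

For (b), it suffices to bound the size of such a clique $S$. We have
\[
2|S|\le\sum_{s\in S}|N[s]\cap T|=\sum_{t\in T}|N[t]\cap S|\le3\Delta+3.
\]
If equality held throughout, then $T\subseteq S$ and each vertex of $T$ would have
exactly one neighbor in $T$. This is impossible, as $|T|$ is odd. Hence
$2|S|\le3\Delta+2$.
\end{proof}

By Wegner's examples, part (b) is sharp for every $\Delta\ge4$. Together with the
known case $\Delta=3$, it determines the maximum of $\omega(G^2)$ over planar graphs
of each maximum degree. It also contains the diameter 2 results above for
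$\Delta\ge4$, and our proof does not use them.

The constants 5 in the theorem and 6 in part (a) are also optimal. To see this, we
extend Wegner's graph for $\Delta=6$. Fix $\Delta\ge6$. Join vertices $x$ and $y$ by
three paths $xx_iy_iy$, with $i\in\{1,2,3\}$, and by $\Delta-3$ paths of length 2.
Add edges from $x_2$ to $x_1,x_3,y_1,y_3$. The resulting planar graph has maximum
degree $\Delta$, order $\Delta+5$, and diameter 2. Suppose a 3-set $T$ meets every
closed neighborhood twice. There are at least three vertices of degree 2, which
forces $x,y\in T$. The third vertex of $T$ must be adjacent to both $x$ and $y$. But
then $|N[x_1]\cap T|=1$.

All graphs are finite, simple, and nonempty, and we view plane graphs as drawn on
the sphere. Adjacency and neighborhoods refer to $G$, never to $G^2$. A path is
\emph{short} if it has length at most 2. We name a face by listing the vertices of
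its boundary, and a vertex \emph{in} a face lies in its interior.

\begin{defn}
Let $S$ be a clique in $G^2$. A vertex $v$ \emph{misses} the vertices of
$S\setminus N[v]$. We call $S$ \emph{wide} if every vertex of $G$ misses at least
five vertices. A \emph{good pair} consists of distinct vertices $x,y\in V(G)$ that
have at least two common neighbors and satisfy $S\subseteq N[x]\cup N[y]$.
\end{defn}

\section{Proofs}

Throughout, $G$ is a plane graph and $S$ is a clique in $G^2$. We begin with three
consequences of planarity. The first is used constantly, and usually without
comment.

\begin{rem}
\label{rem}
Let $F$ be a face of a subgraph $K$ of $G$.
\begin{enumerate}
\item[(a)] If $s\in S$ lies in $F$ and $t\in S$ lies outside the closure of $F$,
then $s$ and $t$ have a common neighbor $m$ on the boundary of $F$. (We say that $s$
\emph{reaches} $t$ \emph{through} $m$.) If two vertices of $K$ share no face of $K$,
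then they are nonadjacent and all their common neighbors lie in $K$.
\item[(b)] If $F$ is bounded by a cycle, then no two vertices in $F$ have three
common neighbors on that cycle.
\item[(c)] Suppose distinct vertices $x,y$ have three common neighbors
$s_1,s_2,s_3\in S$. Then each vertex of $S$ is equal or adjacent to one of
$x,y,s_1,s_2,s_3$. If $s_1,s_2,s_3$ are pairwise nonadjacent, then $x,y$ is a good
pair.
\end{enumerate}
\end{rem}

\begin{proof}
Part (a) holds since a path can leave $F$ only through a vertex of its boundary. If
(b) failed, then we could draw $K_{3,3}$ using one more vertex on the other side of
the cycle. For (c), apply (a) to the copy of $K_{2,3}$ on these five vertices. Each
of its faces has some $s_i$ outside its closure.
\end{proof}

Here is the plan. Lemma~\ref{pair-lem} shows that a wide clique with a good pair
satisfies the theorem. So the real task is to find a good pair. In~\cite{Cranston},
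a similar pair comes from a vertex of small degree, and it may leave 11 vertices of
$S$ uncovered. We start instead from four pairwise nonadjacent vertices of $S$.
Short paths between them form a small subgraph, and every other vertex of $S$ must
reach all four from within one of its faces. This is Lemma~\ref{four-lem}. If no
such four vertices exist, then $S$ is small and $G[S]$ is nearly regular; we handle
this in Lemma~\ref{three-lem}. First we need a Helly-type fact about short paths.

\begin{lem}
\label{disc-lem}
Let $H$ be a plane graph with a vertex $o$. Suppose $N_H(o)$ is partitioned into
sets $X$ and $Y$, each of size at least 4 and each consecutive in the cyclic order
around $o$. If $H-o$ contains a short path from each vertex of $X$ to each vertex of
$Y$, then $X\cup Y\subseteq N_H[z]$ for some $z\ne o$.
\end{lem}

\begin{proof}
Choose $x_1,\ldots,x_4\in X$ and $y_1,\ldots,y_4\in Y$ that appear in this order
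around $o$, and let $P_i$ be a short $x_i,y_i$-path in $H-o$. By planarity, these
paths pairwise intersect. For each vertex $v$ on one of them, let $n(v)$ be the
number of them containing $v$. Each vertex is an end of at most one $P_i$, and each
$P_i$ has at most one interior vertex. Thus $\sum(n(v)-1)\le4$, while
$\sum\binom{n(v)}2\ge6$. If always $n(v)\le3$, then these inequalities force
$n(v)=3$ for two vertices and $n(v)=1$ for all others. But two triples of paths
cover at most five pairs of paths. So some vertex $z$ lies on all four paths.

Let $B:=N_H[z]\cap(X\cup Y)$. Both ends of $P_i$ lie in $B$, unless $z$ is itself an
end of $P_i$. So by symmetry $|B\cap X|\ge4$ and $|B\cap Y|\ge3$. Suppose there
exists $y\in Y\setminus B$. Around $o$, consider the two vertices of $B$ just before
$y$ and the two just after $y$. At least two of these four lie in $Y$. So some
$x\in B\cap X$ differs from all four and from $z$. Let $P$ be a short $x,y$-path in
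$H-o$; it avoids $z$, since $y\notin B$. Each of the two intervals strictly between
$x$ and $y$ contains two vertices of $B$, and hence one that is not on $P$. So the
cycle formed by $P$ and $o$ separates two vertices of $N_H[z]$, although it avoids
$z$. This contradiction shows that $Y\subseteq B$. The same argument now gives
$X\subseteq B$.
\end{proof}

\begin{lem}
\label{pair-lem}
If $S$ is wide and $x,y$ is a good pair, then there exists $z\notin\{x,y\}$ such
that $|N[s]\cap\{x,y,z\}|\ge2$ for all $s\in S$.
\end{lem}

\begin{proof}
Let $X:=(S\cap N(x))\setminus N[y]$ and $Y:=(S\cap N(y))\setminus N[x]$. Since $y$
misses only vertices of $X\cup\{x\}$, we have $|X|\ge4$; likewise $|Y|\ge4$. Note
that short paths from $X$ to $Y$ avoid $x$ and $y$.

It suffices to find $z$ with $X\cup Y\subseteq N[z]$. Indeed, such a $z$ differs
from $x$ and $y$, and the conclusion is clear for all $s\in S\setminus\{x,y\}$. If
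$x\in S$, then Remark~\ref{rem}(c), applied to $y$, $z$, and three vertices of
$Y\setminus\{z\}$, shows that $x$ is adjacent to $y$ or $z$. The same reasoning
applies to $y$. So assume that no such $z$ exists.

Let $p$ and $q$ be common neighbors of $x$ and $y$, and let $\Omega_1$ and
$\Omega_2$ be the two sides of the cycle $xpyq$. Let $X_i:=X\cap\Omega_i$ and
$Y_i:=Y\cap\Omega_i$. Each statement below remains true if we swap $x$ with $y$ (and
$X$ with $Y$), or $p$ with $q$, or $\Omega_1$ with $\Omega_2$.

\begin{clm}
\label{oneside}
$X_2\cup Y_2\ne\emptyset$.
\end{clm}
\begin{clmproof}
Suppose not. Erase everything in $\Omega_2$, and erase the edge $xy$ if it is
present. Draw a new edge $xy$ in $\Omega_2$, contract it to a vertex $o$, and delete
all edges from $o$ to vertices outside $X\cup Y$. All short paths from $X$ to $Y$
survive, so Lemma~\ref{disc-lem} gives the desired $z$.
\end{clmproof}

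The neighbors of $p$ in $X_1$ form nested triangles with the edge $xp$, and all of
$Y$ lies outside these triangles. So we can speak of inner and outer neighbors.
Remark~\ref{rem}(a) yields the following.
\begin{enumerate}
\item[(A)] For all $x'\in X_1$ and $y'\in Y_2$, either $p$ or $q$ is adjacent to
both $x'$ and $y'$.
\item[(B)] Suppose $p$ has two neighbors in $X_1$. Then each vertex of $Y$ is
adjacent to $p$ or to the outer one. The inner one is not adjacent to $q$, so
$Y_2\subseteq N(p)$.
\item[(C)] If $p$ has two neighbors in $X_1$, then $q$ has at most one in $Y_1$.
Otherwise, the two inner vertices would be separated by two disjoint triangles.
\end{enumerate}

\begin{clm}
\label{attwo}
Vertex $p$ has at most two neighbors in $X_1$.
\end{clm}
\begin{clmproof}
Suppose it has three. The innermost is separated from $Y$ by two triangles that
share only $x$ and $p$, so $Y\subseteq N(p)$. If some $Y_i$ has size at least 3,
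then the same argument gives $X\subseteq N(p)$. Otherwise $|Y_1|=|Y_2|=2$, and (B)
gives $X\subseteq N(p)$. In each case we can take $z=p$.
\end{clmproof}

\textbf{Case 1: $|X_1|\ge3$ and $Y_2\ne\emptyset$, up to symmetry.}
By (A), we have $X_1\subseteq N(p)\cup N(q)$. By Claim~\ref{attwo}, some vertex of
$X_1$ is not adjacent to $p$, and some vertex of $X_1$ is not adjacent to $q$. So
(A) gives $Y_2\subseteq N(p)\cap N(q)$. Now $|Y_2|=1$ by Remark~\ref{rem}(b), and
hence $|Y_1|\ge3$. By symmetry, $p$ has two neighbors in $X_1$; let $x_2$ be the
outer one.

Suppose $X_2=\emptyset$. Then $|X_1|\ge4$, so $q$ has two further neighbors in
$X_1$; let $x_3$ be the outer one. By (B), each vertex of $Y_1$ has a neighbor in
each of $\{y\}$, $\{p,x_2\}$, and $\{q,x_3\}$. This gives a $K_{3,3}$ minor.

Hence $X_2\ne\emptyset$, and $Y_1\subseteq N(p)\cup N(q)$ by (A). By (C), vertex $p$
has two neighbors in $Y_1$; let $y_2$ be the outer one. By Claim~\ref{attwo}, there
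exist $x_3\in X_1\setminus N(p)$ and $y_3\in Y_1\setminus N(p)$. Both are adjacent
to $q$, so both lie in the part of $\Omega_1$ bounded by $xx_2py_2yq$. By (B), the
edges $x_3y_2$ and $y_3x_2$ are present. But the paths $xx_3y_2$ and $yy_3x_2$ must
cross, a contradiction.

\textbf{Case 2: Case 1 does not apply.}
If $|X_1|\ge3$, then $Y_2=\emptyset$, so $|Y_1|\ge4$, so $X_2=\emptyset$. This
contradicts Claim~\ref{oneside}. By symmetry, each of $X_1,X_2,Y_1,Y_2$ has size
exactly 2. By Remark~\ref{rem}(b), we may assume that some vertex of $X_1$ is not
adjacent to $q$. Now $Y_2\subseteq N(p)$ by (A), and so $X_1\subseteq N(p)$ by (B).
In the same way, $X_2\cup Y_1$ lies in $N(p)$ or in $N(q)$. The latter contradicts
(C), and the former lets us take $z=p$.
\end{proof}

\begin{figure}[!h]
\centering
\begin{tikzpicture}[thick, scale=.95,
  v/.style={circle, draw, semithick, fill=white, inner sep=0pt,
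  minimum size=13pt, font=\footnotesize}]
\node[v] (x) at (0,1.7) {$x$};
\node[v] (a) at (-1.7,.5) {$a$};
\node[v] (b) at (-.65,.4) {$b$};
\node[v] (c) at (.65,.4) {$c$};
\node[v] (d) at (1.7,.5) {$d$};
\node[v] (y) at (-1.2,-.8) {$y$};
\node[v] (z) at (1.2,-.8) {$z$};
\node[v] (w) at (0,-1.7) {$w$};
\draw (x)--(a)--(y)--(b)--(x)--(c)--(z)--(d)--(x) (y)--(w)--(z);
\node at (0,-.4) {\footnotesize $B_w$};
\node at (1.6,-1.6) {\footnotesize $A_w$};
\begin{scope}[xshift=5.2cm]
\node[v] (z) at (0,0) {$z$};
\node[v] (x) at (0,1.8) {$x$};
\node[v] (a) at (-1.8,0) {$a$};
\node[v] (y) at (0,-1.8) {$y$};
\node[v] (b) at (1.8,0) {$b$};
\node[v] (c) at (0,.85) {$c$};
\node[v] (u) at (-.85,0) {$u$};
\node[v] (d) at (0,-.85) {$d$};
\node[v] (v) at (.85,0) {$v$};
\draw (x)--(a)--(y)--(b)--(x)--(c)--(z)--(d)--(y) (a)--(u)--(z)--(v)--(b);
\end{scope}
\begin{scope}[xshift=10.4cm]
\node[v] (o) at (0,0) {$e_4$};
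\node[v] (x1) at (90:1.7) {$x_1$};
\node[v] (e3) at (150:1.7) {$e_3$};
\node[v] (x2) at (210:1.7) {$x_2$};
\node[v] (e1) at (270:1.7) {$e_1$};
\node[v] (x3) at (330:1.7) {$x_3$};
\node[v] (e2) at (30:1.7) {$e_2$};
\draw (x1)--(e3)--(x2)--(e1)--(x3)--(e2)--(x1) (x1)--(o)--(x2) (o)--(x3);
\node at (1.6,-1.6) {\footnotesize $\Omega$};
\end{scope}
\end{tikzpicture}
\caption{Subgraphs in the proof of Lemma~\ref{four-lem}. Left:
Claim~\ref{all-four}. Center: Claim~\ref{two-hubs}. Right: exactly three
hubs.\label{fig}}
\end{figure}

\begin{lem}
\label{four-lem}
If $S$ is wide and contains four pairwise nonadjacent vertices, then there is a good
pair.
\end{lem}

\begin{proof}
Suppose there is no good pair, and let $I=\{a,b,c,d\}\subseteq S$ be independent. By
Remark~\ref{rem}(c), no two vertices have three common neighbors in $I$.

\begin{clm}
\label{all-four}
No vertex is adjacent to all of $I$.
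\end{clm}
\begin{clmproof}
Suppose $x$ is adjacent to $a,b,c,d$, in this cyclic order. Let
$W:=S\setminus N[x]$, so $|W|\ge5$. Every vertex other than $x$ has at most two
neighbors in $I$. No $y\ne x$ is adjacent to both $a$ and $c$, since then the cycle
$xayc$ would keep each vertex of $W\setminus\{y\}$ from reaching one of $b$ and $d$.
Likewise, no $y\ne x$ is adjacent to both $b$ and $d$. Call $y,z\ne x$
\emph{opposite} if $\{N(y)\cap I,N(z)\cap I\}$ is $\{\{a,b\},\{c,d\}\}$ or
$\{\{b,c\},\{d,a\}\}$.

Opposite vertices are nonadjacent. Indeed, suppose $y$ is adjacent to $a,b,z$ and
$z$ is adjacent to $c,d$. We get faces $xayb$, $xczd$, $xbyzc$, and $xdzya$. No
vertex of $W$ lies in the first two, since it could not reach $c$ or $a$,
respectively. A vertex of $W$ in one of the last two reaches $a$ or $b$ through $y$.
So $x,y$ would be a good pair.

Next we show that some vertex of $W$ has two opposite neighbors. Suppose $w\in W$
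does not. Shortest paths from $w$ to the vertices of $I$ form a tree avoiding $x$.
Adding the edges from $x$ to $I$ gives a graph with four faces. A vertex
$w'\in W\setminus N[w]$ would lie in one of these, say the one incident with $a$ and
$b$. It would reach $c$ and $d$ through neighbors of $w$, each adjacent to $a$ or
$b$. These neighbors would be opposite. So $W\subseteq N[w]$. Since $G$ contains no
$K_5$, this cannot hold for every $w\in W$.

Thus we may assume that $y$ is adjacent to $a,b$, that $z$ is adjacent to $c,d$, and
that $W_0:=W\cap N(y)\cap N(z)$ is nonempty. Let
$W_1:=W\setminus(W_0\cup\{y,z\})$. Each $w\in W_0$ gives the subgraph on the left of
Figure~\ref{fig}, with faces $xayb$, $xczd$, $B_w:=xbywzc$, and $A_w:=xdzwya$. Again
the first two contain no vertex of $W$. Moreover:
\begin{itemize}
\item[$(*)$] A vertex of $W$ in $B_w$ reaches $a$ through $y$ or $w$, and reaches
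$d$ through $z$ or $w$. A vertex of $W$ in $A_w$ reaches $b$ through $y$ or $w$, and
reaches $c$ through $z$ or $w$.
\end{itemize}
In particular, each vertex of $W_1$ is adjacent to each vertex of $W_0$.

Suppose $W_1=\emptyset$. Then $|W_0|\ge3$, so we can choose $w_1,w_2,w_3\in W_0$
with $w_1$ in $B_{w_2}$ and $w_3$ in $A_{w_2}$. Since $y,z$ is not a good pair, some
$s\in S$ lies outside $N[y]\cup N[z]$. Now $s\in N[x]$, so the cycle $yw_1zw_3$
separates $s$ from $w_2$. By symmetry, $s$ is adjacent to $w_1$. Hence $s\ne x$, and
$s$ lies in $B_{w_1}$. But none of $x,b,c,w_1$ is adjacent to $w_3$, so $s$ cannot
reach $w_3$.

So we can fix $w'\in W_1$ and $w\in W_0$. By symmetry, assume that $w'$ is not
adjacent to $y$ and lies in $B_w$. By $(*)$, vertex $w$ is adjacent to $a$. Hence
$w$ is not adjacent to $c$. It is also not adjacent to $b$, since then $w$ and $z$
would be opposite. By $(*)$, a vertex of $W$ in $A_w$ would be adjacent to both $y$
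and $z$, which the edge $wa$ prevents. Thus all of $W\setminus\{y,z,w\}$ lies in
$B_w$.

\textbf{Case 1: $W_0=\{w\}$.}
Now $W\subseteq N[w]$. Since $x,w$ is not a good pair, $w$ is not adjacent to $d$.
By $(*)$, each vertex of $W_1$ is adjacent to $z$. So these vertices form nested
triangles with the edge $wz$. Neither $w$ nor $z$ is adjacent to $b$, so a vertex
inside two of these triangles cannot reach $b$. Thus $|W_1|\le2$. Since $|W|\ge5$,
we get $|W_1|=2$ and $y\in W$. The inner vertex of $W_1$ reaches $b$ through the
outer one, say $w''$. The cycle $xaww''b$ separates $y$ from $c$. But $y$ is
adjacent to neither $x$ nor $w''$, and $c$ is adjacent to none of $a,b,w$. So $y$
cannot reach $c$.

\textbf{Case 2: There exists $v\in W_0\setminus\{w\}$.}
Now $W_0=\{w,v\}$, since otherwise $y,z,w'$ and $W_0$ yield a $K_{3,3}$. All of
$W_1$ lies in the side $Q$ of $ywzv$ that does not contain $x$. In particular, $w'$
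lies in $A_v$. So $v$ is adjacent to $b$ by $(*)$, and thus not to $d$.

Since $w,v$ is not a good pair, some $s\in S$ lies outside $N[w]\cup N[v]$. Now
$s\in N[x]$, so $s$ reaches each vertex of $W_1$ through $y$ or $z$. In particular,
$s$ is adjacent to $z$. By Remark~\ref{rem}(b), each of $y$ and $z$ has at most one
neighbor in $W_1$, so $|W_1|\le2$. The cycle $C:=xaww'vb$ separates $y$ from $z$. If
$|W_1|=2$, then $s$ is adjacent to both $y$ and $z$, so it lies on $C$, so $s=x$.
But then $y,z\notin W$ and $|W|=4$. Hence $|W_1|=1$ and $y,z\in W$; in particular,
$s\ne x$.

Now $y$ reaches $c$ and $d$ through vertices of $C$, which forces the edges $vc$ and
$wd$. The cycle $xdww'vc$ avoids $s$ and separates $y$ from $z$, so it separates $y$
from $s$. The only neighbors of $y$ on this cycle are $w$ and $v$. So $s$ cannot
reach $y$.
\end{clmproof}

A \emph{hub} is a vertex with exactly three neighbors in $I$. Distinct hubs have
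distinct neighborhoods in $I$, so there are at most four hubs.

\begin{clm}
There are at least two hubs.
\end{clm}
\begin{clmproof}
Suppose the only hub is $x$, adjacent to $a,b,c$. Let $p,q,r$ be common neighbors of
$d$ with $a,b,c$, respectively. None of these is a hub, so the paths $xapd$, $xbqd$,
$xcrd$ are internally disjoint. A vertex of $S$ in the face $xapdqb$ reaches $c$
through $x$, and the other two faces are similar. So $x$ misses at most $d,p,q,r$, a
contradiction.

Now suppose there is no hub. For each pair in $I$, choose a common neighbor and call
it a \emph{link}. The six links are distinct, and with $I$ they form a subdivided
$K_4$. A vertex in a face of this subgraph is too far from the fourth vertex of $I$.
So $S$ consists of $I$ and some links. Call two links \emph{antipodal} if they come
from disjoint pairs. Antipodal links share no face, so they are nonadjacent and
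their common neighbors are links. Each vertex of $I$ misses five vertices, so each
face has at most one link outside $S$. Hence some antipodal links $g,g'$ both lie in
$S$.

Suppose a link is adjacent to two antipodal links. It can miss only two vertices of
$I$ and the remaining three links. So those three links lie in $S$ and are not
adjacent to it. Apply this to a common neighbor $h$ of $g$ and $g'$. Let $h'$ be
antipodal to $h$, and let $k,k'$ be the last two links. Then $h',k,k'\in S$. A
common neighbor of $k$ and $k'$ is adjacent to no other link, so it is not $g$,
$g'$, or $h$. Thus it is $h'$, and so $h\in S$. But now $h$ and $h'$ have no common
neighbor.
\end{clmproof}

\begin{clm}
\label{two-hubs}
There are at least three hubs.
\end{clm}
\begin{clmproof}
Suppose the only hubs are $x$, adjacent to $a,b,c$, and $y$, adjacent to $a,b,d$.
Let $z$ be a common neighbor of $c$ and $d$; it is adjacent to neither $a$ nor $b$.
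Consider the paths $xay$, $xby$, and $xczdy$. In each of the three faces they form,
a vertex of $S$ reaches the absent vertices of $I$ through $x$ or $y$. Since $x,y$
is not a good pair, we conclude that $z\in S\setminus(N[x]\cup N[y])$.

Add short paths $zua$ and $zvb$ to get the subgraph in the center of
Figure~\ref{fig}. Its faces are $xayb$ and
\[
F_{ac}:=xauzc,\qquad F_{ad}:=yauzd,\qquad F_{bc}:=xbvzc,\qquad F_{bd}:=ybvzd.
\]
No vertex of $S$ lies in $xayb$, since it could not reach $z$. A vertex of $S$ in
$F_{ac}$ reaches $b$ through $x$, and reaches $d$ through $z$ or $u$. The symmetric
statements hold for the other three faces.

Vertex $z$ misses some $s\notin\{a,b,x,y\}$, and by symmetry $s$ lies in $F_{ac}$.
Then $u$ is adjacent to $s$ and $d$. As $u$ is not a hub, it is not adjacent to $c$.
A vertex of $S$ in $F_{ad}$ would now be adjacent to both $y$ and $z$, which the
edge $ud$ prevents. A vertex of $S$ in $F_{bd}$ could not reach $s$. So $x$ misses
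at most $d,z,u,v,y$, and therefore it misses all five.

Now $x$ and $d$ share no face and have no common neighbor in our subgraph, so
$x\notin S$. Also $s$ must reach $v$ through $c$. So $v$ is adjacent to $c$, and
hence not to $d$. Thus $z$ misses no vertex in $F_{bc}$. Each vertex in $F_{ac}$
that $z$ misses is adjacent to $x$, $u$, and $c$, so $s$ is the only one, by
Remark~\ref{rem}(b). Hence $z$ misses at most $a,b,y,s$, a contradiction.
\end{clmproof}

From now on, write $I=\{e_1,e_2,e_3,e_4\}$, and let $x_i$ denote the hub that is not
adjacent to $e_i$, if it exists.

\begin{clm}
There are exactly three hubs.
\end{clm}
\begin{clmproof}
Otherwise, $I$ and the four hubs form a cube. Let $F_{ij}$ be its face incident with
$x_i$ and $x_j$. A vertex of $S$ in $F_{ij}$ reaches $e_j$ through $x_i$, and
reaches $e_i$ through $x_j$. Since $x_i$ and $e_i$ share no face, each hub in $S$ is
adjacent to another hub.

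Consider the pairs $\{i,j\}$ such that $F_{ij}$ contains a vertex of $S$. Disjoint
pairs give faces with disjoint boundaries, so these pairs pairwise intersect. If all
of them contain $i$, then $x_i$ misses at most $e_i$ and the other three hubs. So we
may assume that they are $\{1,2\}$, $\{1,3\}$, and $\{2,3\}$. If $x_4\in S$, then we
may also assume that $x_4$ is adjacent to $x_1$. Since $x_1,x_2$ is not a good pair,
$x_3$ lies in $S$ and is adjacent to neither $x_1$ nor $x_2$. Hence $x_3$ is
adjacent to $x_4$. Apart from $x_1$ and $x_2$, it misses only common neighbors of
$x_1$ and $x_2$, and it must miss at least three of these. This contradicts
Remark~\ref{rem}(c).
\end{clmproof}

Let the hubs be $x_1,x_2,x_3$. With $I$, they form the subgraph on the right of
Figure~\ref{fig}. Let $\Omega$ be its face $x_1e_3x_2e_1x_3e_2$, and let
$U:=S\cap\Omega$. Below, $\{i,j,k\}=\{1,2,3\}$. Each vertex of $U$ reaches $e_4$
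through a hub. Each vertex of $S$ in the face $x_je_ix_ke_4$ reaches $e_k$ through
$x_j$ and reaches $e_j$ through $x_k$.

Let $R_i:=S\setminus(N[x_j]\cup N[x_k])$. This set is nonempty, since $x_j,x_k$ is
not a good pair. Each $s\in R_i$ is either $x_i$ or a neighbor of $x_i$ in $U$. Take
a short path from $s$ to $e_i$, preceded by the edge $x_is$ if $s\ne x_i$, and call
the result an \emph{$i$-path}. It joins $x_i$ to $e_i$, and its interior lies in
$\Omega$. So every $i$-path shares an interior vertex with every $j$-path.

\begin{clm}
\label{three-hubs}
Every $i$-path has the form $x_is_im_ie_i$ with $s_i\in R_i$. Each hub in $S$ is
adjacent to another hub. Finally, $S\subseteq I\cup\{x_1,x_2,x_3\}\cup U$ and
$|U|\ge4$.
\end{clm}
\begin{clmproof}
Suppose some $m$ in $\Omega$ is adjacent to both $x_i$ and $e_i$. Then every
$j$-path contains $m$. Since $m\notin R_j$, vertex $m$ is adjacent to $e_j$, and
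likewise to $e_k$. So $m$ is a fourth hub, a contradiction. Thus $x_i\notin R_i$,
and no vertex of $R_i$ is adjacent to $e_i$. This proves the first two statements.

A vertex of $R_i$ has no neighbor on the cycle $x_je_ix_ke_4$, so the face bounded
by this cycle contains no vertex of $S$. By the second statement, some hub $x_i$
misses at most one of the other hubs. So $x_i$ misses at least three vertices of
$U$. None of these lies in $R_i$, so $|U|\ge4$.
\end{clmproof}

\begin{clm}
Some vertex in $\Omega$ is adjacent to two of $e_1,e_2,e_3$.
\end{clm}
\begin{clmproof}
Suppose not, and fix an $i$-path $x_is_im_ie_i$ for each $i$. The $s_i$ are
distinct, and so are the $m_i$. Thus for each pair $\{i,j\}$ we have $m_i=s_j$ or
$m_j=s_i$. There are three pairs, so $\{m_1,m_2,m_3\}=\{s_1,s_2,s_3\}$. Choose
$t\in U\setminus\{s_1,s_2,s_3\}$. If $t$ is adjacent to two hubs $x_j$ and $x_k$,
then the path $x_jtx_k$ crosses our $i$-path, which is impossible. So we may assume
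that $t\in R_1$. Replacing our 1-path by one that begins $x_1t$, we conclude that
$m_2,m_3\in\{t,s_2,s_3\}$. This contradicts $s_1\in\{m_2,m_3\}$.
\end{clmproof}

If $m$ in $\Omega$ is adjacent to $e_j$ and $e_k$, then no vertex of $S$ lies in the
part of $\Omega$ bounded by $x_ie_jme_k$, since it could not reach $e_i$. So in this
case $R_i=\{m\}$, and $m$ is the only neighbor of $x_i$ in $U$.

By symmetry, assume that $s$ in $\Omega$ is adjacent to $e_2$ and $e_3$. So
$R_1=\{s\}$; let $x_1sme_1$ be a 1-path. Outside $U$, vertex $s$ misses at most
$e_1,e_4,x_2,x_3$. So it misses some $t\in U$. By symmetry, $t$ lies in the part
$\Pi$ of $\Omega$ bounded by $x_2e_3sme_1$, and then $t$ reaches $e_2$ through $m$.
Now $m$ is adjacent to $e_1$ and $e_2$, so $R_3=\{m\}$. It follows that every vertex
of $U\setminus\{s,m\}$ is adjacent to $x_2$, and so lies in $\Pi$.

Thus $x_2$ misses at most $x_1,x_3,e_2,s,m$, and therefore it misses all five. In
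particular, $x_1\in S$, and $x_2\notin S$ by Claim~\ref{three-hubs}. So $s$ misses
at least two vertices of $U$. Each of them lies in $\Pi$, is adjacent to $x_2$,
reaches $e_2$ through $m$, and reaches $x_1$ through $e_3$. This contradicts
Remark~\ref{rem}(b).
\end{proof}

\begin{lem}
\label{three-lem}
If $S$ is wide and contains no four pairwise nonadjacent vertices, then there is a
good pair.
\end{lem}

\begin{proof}
Suppose there is no good pair. Fix $s\in S$, and let $W:=S\setminus N[s]$.
Contracting $N[s]$ gives a vertex adjacent to all of $W$, so $G[W]$ is outerplanar,
and hence 3-colorable. It has no independent set of size 3, so $|W|\le6$. Thus every
vertex of $S$ misses five or six vertices.

\begin{clm}
Every vertex of $S$ misses exactly five vertices.
\end{clm}
\begin{clmproof}
Suppose $|W|=6$, with $s$ and $W$ as above. We first partition $W$ into two
triangles. Some $v\in W$ has at most two neighbors in $W$. Its nonneighbors in $W$
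are pairwise adjacent, so they form a triangle, and $v$ has exactly two neighbors
$p,q\in W$. If $p$ and $q$ were nonadjacent, then each vertex of the triangle would
be adjacent to one of them. Contracting $pvq$ would give a $K_4$ minor in $G[W]$. So
$vpq$ is a second triangle.

Choose a short path from $s$ to each vertex of $W$. These paths form a tree $T$ in
which the vertices of $W$ are leaves. The edges of $G[W]$ do not cross with respect
to the cyclic order of these leaves. So we can write this order as
$w_1,\ldots,w_6$, where the triangles are $w_1w_2w_3$ and $w_4w_5w_6$. The cycle in
$T+w_1w_3$ separates $w_2$ from $w_4,w_5,w_6$. The cycle in $T+w_4w_6$ separates
$w_5$ from $w_1,w_2,w_3$. A common neighbor $u$ of $w_2$ and $w_5$ lies on both
cycles. So it is adjacent to $s$, to $w_1$ or $w_3$, and to $w_4$ or $w_6$. Since
$s,w_2,w_5$ are pairwise nonadjacent, $u$ is unique by Remark~\ref{rem}(c).

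Let $L:=S\cap N(s)$. Vertex $w_2$ misses $s,w_4,w_5,w_6$, so it misses at most two
vertices of $L$; the same is true of $w_5$. Vertex $u$ misses at most two vertices
of $W$, so it misses at least three of $L$. Hence there exist
$\ell_2,\ell_5\in L\setminus N[u]$, adjacent to $w_2$ and $w_5$, respectively. As
$u$ is unique, neither $\ell_2w_5$ nor $\ell_5w_2$ is an edge.

Consider the edge $su$ and the paths $s\ell_2w_2u$ and $s\ell_5w_5u$. If $\ell_2$
and $\ell_5$ were nonadjacent, then short paths from $\ell_2$ to $w_5$ and from
$\ell_5$ to $w_2$ would both have their middle vertices in the face
$s\ell_2w_2uw_5\ell_5$. These paths would meet in a second common neighbor of $w_2$
and $w_5$. So $\ell_2\ell_5$ is an edge.

Let $\ell$ be a third vertex of $L\setminus N[u]$. Being adjacent to $s$, it lies in
one of the faces $s\ell_2w_2u$, $s\ell_5w_5u$, and $s\ell_2\ell_5$. From the first
it cannot reach $w_5$, and from the second it cannot reach $w_2$. So $\ell$ lies in
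the third, and it reaches every vertex of $W$ through $\ell_2$ or $\ell_5$. Thus
$\ell$ is adjacent to both of these, and by symmetry $\ell_2$ has at least three
neighbors in $W$. Now $w_2$ misses $\ell$ and $\ell_5$, while $w_5$ misses $\ell$
and $\ell_2$. Any other vertex of $L$ is adjacent to both $w_2$ and $w_5$, so it
equals $u$. Hence $\ell_2$ misses at most $u$ and three vertices of $W$, a
contradiction.
\end{clmproof}

Let $H:=G[S]$ and $n:=|S|$. Now $H$ is planar and $(n-6)$-regular, so $n\le11$ and
$n$ is even. Also $H$ has an edge, so $n\in\{8,10\}$.

\textbf{Case 1: $n=8$.}
Every vertex of $G$ has at most three neighbors in $S$. Delete all edges with no end
in $S$, and replace each vertex outside $S$ by a clique on its neighbors. This gives
a planar graph on $S$, which has at most 18 edges. Any two of its nonadjacent
vertices have a common neighbor in $H$, and there are at most 8 such pairs because
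$H$ is 2-regular. But $18+8<\binom82$.

\textbf{Case 2: $n=10$.}
Each component of a 4-regular planar graph has at least six vertices. So $H$ is
connected, with 20 edges, 12 faces, and 25 nonadjacent pairs. Let
$k_1,\ldots,k_f$ be the lengths of its nontriangular faces. Then
$\sum(k_i-3)=40-36=4$. Say that two neighbors of $v$ in $H$ are \emph{across} $v$ if
they are not consecutive around $v$ in $H$. Each nonadjacent pair has a common
neighbor in $G$. So it is across some vertex, or it lies on a nontriangular face of
$H$. The number of pairs of the second kind is at most $\sum k_i(k_i-3)/2$.

There are 20 choices of a vertex and a pair across it, but some pairs repeat. Call
an edge $uv$ \emph{thick} if it lies on two triangular faces $uvp$ and $uvq$. In
that case $\{p,q\}$ is across both $u$ and $v$. For fixed $\{p,q\}$, these thick
edges form a forest. Otherwise, the triangles joining a cycle of them to $p$ and $q$
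would cover the sphere, and $H$ would be the octahedron. So a pair with $r$ thick
edges is across at least $r+1$ vertices, if it is across any. The number of thick
edges is at least $3(12-f)-20=16-3f$. Hence at most $20-(16-3f)=4+3f$ pairs are
across some vertex. Since $4\le k_i\le7$, the number of nonadjacent pairs is at most
\[
4+\sum_{i=1}^f\left(3+\frac{k_i(k_i-3)}2\right)\le4+\sum_{i=1}^f5(k_i-3)=24,
\]
a contradiction.
\end{proof}

Our main result now follows; we repeat its statement.

\begin{main}
Let $G$ be a plane graph and let $S$ be a clique in $G^2$. If
$|S\setminus N[v]|\ge5$ for every $v\in V(G)$, then there are distinct
$x,y,z\in V(G)$ such that $|N[s]\cap\{x,y,z\}|\ge2$ for every $s\in S$.
\end{main}

\begin{proof}
The hypothesis says that $S$ is wide. By Lemma~\ref{four-lem} or
Lemma~\ref{three-lem}, there is a good pair $x,y$. Lemma~\ref{pair-lem} provides
$z$.
\end{proof}

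The theorem also shows that each maximal clique of $G^2$ is determined by at most
five vertices: either by $x,y,z$, or by a vertex $v$ together with the at most four
vertices that it misses. So the square of an $n$-vertex planar graph has $O(n^5)$
maximal cliques. Our arguments give no new bound on $\chi(G^2)$, and Wegner's
coloring conjecture remains open from $\Delta=4$ up to the threshold of~\cite{LW}.

\section*{Acknowledgments}
The description of a clique by three vertices is due to Cranston~\cite{Cranston}. So
is the strategy of Lemma~\ref{pair-lem}, which seeks one vertex adjacent to the
private neighbors of two others by means of nested separating cycles. He in turn
credits ideas of Hell and Seyffarth~\cite{HS} and of Havet et al.~\cite{HvdHMR}. The
cases in Lemma~\ref{four-lem} parallel the classification of cliques in map graphs
by Chen, Grigni, and Papadimitriou~\cite{CGP}, which corresponds to $S$ being
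independent in $G$. The search for a good pair was suggested by the theorem of
Goddard and Henning~\cite{GH} that all planar graphs of diameter 2, with one
exception, have domination number at most 2. None of these results is assumed in our
proofs.

\end{document}
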